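\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sr}{\sqrt{\rho}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An Optimal Dynamical Uncertainty Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
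\maketitle

\begin{abstract}
The Schr\"odinger uncertainty principle bounds the covariance determinant of two observables by means of $[A,B]$. The dynamical principle of Gibilisco, Imparato and Isola bounds it by the quantum Fisher area spanned by $i[\rho,A]$ and $i[\rho,B]$. Both bounds remain true in the presence of classical side information, and both scale like the determinant itself on independent copies.

We find the largest bound with these two properties, for any number of observables. For two observables it is given by an explicit formula, which adds a commutator term to the Fisher area. Optimality follows from a description of the average covariance matrices of the decompositions of $\rho^{\otimes m}$, with an error of the sharp order $\sqrt m$.
\end{abstract}

\smallskip
\noindent 2020 {\sl Mathematics Subject Classification.} Primary 81S07, 62B10; Secondary 47A64, 94A17.

\noindent {\sl Key words and phrases.} Uncertainty principle, quantum Fisher information, weighted harmonic means, skew information, convex roof.

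\section{Introduction}

The covariance of classical random variables can be removed by conditioning: an observer who is told the outcome has no uncertainty left. For a quantum state $\rho$, classical side information corresponds to a decomposition $\rho=\sum_a w_a\sigma_a$ in which the observer learns the label $a$. In general no decomposition removes all the covariance. We shall see that the part which cannot be removed gives the optimal form of two known uncertainty principles.

The first one is due to Schr\"odinger \cite{Sch}. If $\Cov^s_\rho$ denotes the symmetrized covariance, it reads
\begin{equation}\label{eq:S}
\Var_\rho(A)\Var_\rho(B)-\Cov^s_\rho(A,B)^2\ \geq\ \frac14|\Tr(\rho[A,B])|^2 .
\end{equation}
The second one is the main theorem of Gibilisco, Imparato and Isola \cite{GII}, which followed the special cases in \cite{LZ,Kos,YFK}. For every normalized symmetric operator monotone function $f$,
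\begin{equation}\label{eq:GII}
\Var_\rho(A)\Var_\rho(B)-\Cov^s_\rho(A,B)^2\ \geq\ \Bigl(\frac{f(0)}2\Area^f_\rho(i[\rho,A],i[\rho,B])\Bigr)^2 ,
\end{equation}
where the area refers to the quantum Fisher information associated to $f$. It is also shown in \cite{GII} that the best choice is $f_{SLD}(x)=(1+x)/2$, and that neither of the bounds \eqref{eq:S}, \eqref{eq:GII} dominates the other.

Throughout the paper $p\in[0,1]$ and $q:=1-p$. Put
$$
f_p(x):=\frac{2(px+q)(qx+p)}{1+x},\qquad h_p(x,y):=\frac{xy}{px+qy},
$$
and let $L_\rho,R_\rho$ be left and right multiplication by $\rho$. For a faithful state we prove that the right side of \eqref{eq:GII} can be replaced by
\begin{equation}\label{eq:new}
Q_\rho(A,B)=\max_{0\le p\le1}\Bigl(\frac{f_p(0)}2\Area^{f_p}_\rho(i[\rho,A],i[\rho,B])
+\bigl|\im\Tr\bigl(A\,h_p(L_\rho,R_\rho)(B)\bigr)\bigr|\Bigr)^2 .
\end{equation}
The value $p=1/2$ gives the best case of \eqref{eq:GII}, and $p=0,1$ give \eqref{eq:S}. The improvement over \eqref{eq:GII} is strict for generic data. The quotient of $Q_\rho$ by the larger of the two earlier bounds can be arbitrarily close to $9$.

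Our main concern is optimality. Since the left side is trivially its own best lower bound, one has to say which bounds compete. Call a bound {\sl stable} if it still holds when the covariance matrix is replaced by its average over any decomposition of $\rho$. Call it {\sl extensive} if it scales like the covariance determinant on independent copies of the system. Both \eqref{eq:S} and \eqref{eq:GII} have these properties. For any state and any number $N$ of observables we define explicit Hermitian $N\times N$ matrices $M^p_\rho$ and set
\begin{equation}\label{eq:Q}
Q_\rho:=\min\{\det V:\ V\text{ real symmetric},\ V\ge M^p_\rho\ \text{ for all }p\in[0,1]\}.
\end{equation}
For $N=2$ this is \eqref{eq:new}. We prove that
\begin{center}
{\sl $Q_\rho$ is the largest stable and extensive bound.}
\end{center}
In fact we prove a matrix statement. A real symmetric matrix $V$ satisfies the constraints in \eqref{eq:Q} if and only if the states $\rho^{\otimes m}$ have decompositions with average covariance at most $mV+O(\sqrt m)$. For $N\ge2$ the order $\sqrt m$ cannot be lowered.

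Let us compare this with earlier work. Inequality \eqref{eq:GII} was extended to $N$ observables in \cite{And,GII2}; see also \cite{GHP}. Later refinements add a remainder term \cite{LA}, or insert an optimal coefficient depending on the spectrum of $\rho$ \cite{YMK,Kim}. Inequality \eqref{eq:S} has been refined by norms of $[A,B]$ \cite{Hay,KMOLC,TS}. On a given state such refinements may be larger or smaller than $Q_\rho$. They answer a different question, since they do not survive conditioning (Remark \ref{rem:unstable}).

For $N=1$ the largest stable bound is known: one quarter of the $SLD$ Fisher information is the convex roof of the variance, as conjectured by T\'oth and Petz \cite{TP} and proved by Yu \cite{Yu}. T\'oth and Fr\"owis \cite{TF} derived uncertainty relations from this theorem. Our matrix statement is its many-copy counterpart for several observables, and it shows that the $SLD$ Fisher matrix no longer suffices when $N\geq2$.

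Several tools come from estimation theory. The proof of the lower bound adapts the Bayesian Holevo-type and logarithmic derivative bounds of Suzuki \cite{JS} and of Zhang and Suzuki \cite{ZS}. Proposition \ref{prop:dual} is an analogue of the duality between the Holevo bound and logarithmic derivative bounds, studied by Yamagata \cite{Yam} and extended in \cite{Block}. The functions $f_p$ correspond to the extreme skew informations of Hansen \cite{Han}. Yamaguchi and Tajima \cite{YT} have shown that a closely related one-parameter family of matrices determines conversion rates in the resource theory of asymmetry. To our knowledge, the bound \eqref{eq:new}--\eqref{eq:Q}, its optimality and the decomposition theorem are new.

The paper is organized as follows. Section \ref{sec:pre} contains preliminary notions, and Section \ref{sec:M} studies the matrices $M^p_\rho$. We prove the inequality in Section \ref{sec:main} and its optimality in Section \ref{sec:opt}. Section \ref{sec:comp} determines when, and by how much, it improves the earlier principles. Section \ref{sec:finite} shows that the error term is sharp and that extensivity cannot be dropped. Section \ref{sec:inf} treats unbounded observables.

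\section{Covariance matrices and quantum Fisher informations}\label{sec:pre}

Until Section \ref{sec:inf}, $\rho$ is an $n\times n$ density matrix, not necessarily faithful, and $\bA=(A_1,\dots,A_N)$ is a tuple of self-adjoint matrices. We write $\langle X,Y\rangle=\Tr(X^\dagger Y)$, also for rectangular matrices. Entries $X_{ij}$ refer to an orthonormal eigenbasis of $\rho$, with eigenvalues $\lambda_i$. A bar denotes entrywise conjugation. Define real $N\times N$ matrices by
$$
(V_\rho)_{kl}:=\re\Tr(\rho A_kA_l)-\Tr(\rho A_k)\Tr(\rho A_l),\qquad
(\Omega_\rho)_{kl}:=\frac1{2i}\Tr(\rho[A_k,A_l]).
$$
Robertson's extension \cite{Rob} of \eqref{eq:S} is $\det V_\rho\ge\det\Omega_\rho$.

To a real function $s$ on $[0,\infty)^2$ we associate the Hermitian matrix
$$
([s]_\rho)_{kl}:=\langle A_k,s(L_\rho,R_\rho)(A_l)\rangle=\sum_{i,j}s(\lambda_i,\lambda_j)\overline{(A_k)_{ij}}(A_l)_{ij}.
$$
If $v\in\mathbb C^N$ and $Z=\sum_kv_kA_k$, then $v^\dagger[s]_\rho v=\sum_{i,j}s(\lambda_i,\lambda_j)|Z_{ij}|^2$. Hence $s\mapsto[s]_\rho$ preserves order. Exchanging the two variables of $s$ conjugates $[s]_\rho$.

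Let $\mathcal F_{op}$ be the class of operator monotone $f:(0,\infty)\to(0,\infty)$ with $f(1)=1$ and $f(x)=xf(1/x)$, and let $m_f(x,y):=yf(x/y)$. At a faithful state, the quantum Fisher information of Petz \cite{Petz} is $\langle X,Y\rangle_{\rho,f}:=\langle X,m_f(L_\rho,R_\rho)^{-1}(Y)\rangle$. The area $\Area^f_\rho(X,Y)$ is the square root of the corresponding Gram determinant. Put
\begin{equation}\label{eq:J}
J^f_\rho:=\Bigl(\frac{f(0)}2\langle i[\rho,A_k],i[\rho,A_l]\rangle_{\rho,f}\Bigr)_{k,l}
=\Bigl[\frac{f(0)(x-y)^2}{2m_f(x,y)}\Bigr]_\rho .
\end{equation}
The last expression extends by continuity to all states. The $N$-observable form of \eqref{eq:GII} is $\det V_\rho\ge\det J^f_\rho$. We write $J_\rho$ for the $SLD$ case. Since $f(x)\ge f(0)(1+x)$ for $f\in\mathcal F_{op}$ (see \cite[Section 5]{GII}), one has
\begin{equation}\label{eq:JJ}
0\le J^f_\rho\le J_\rho .
\end{equation}

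\begin{definition}
A {\sl decomposition} $\cE$ of $\rho$ is a finite convex combination of states $\rho=\sum_aw_a\sigma_a$, with $w_a>0$. Its {\sl average covariance} is $V_\cE:=\sum_aw_aV_{\sigma_a}$.
\end{definition}

The difference $V_\rho-V_\cE$ is the covariance matrix of the classical random vector $a\mapsto(\Tr\sigma_aA_k)_k$. Therefore
\begin{equation}\label{eq:conc}
0\le V_\cE\le V_\rho .
\end{equation}
On $m$ copies of the system we always use the observables
$$
A_k^{(m)}:=A_k\otimes I\otimes\dots\otimes I+\dots+I\otimes\dots\otimes I\otimes A_k,
$$
so that $V_{\rho^{\otimes m}}=mV_\rho$.

\begin{definition}
Let $\cL_\rho(\bA)$ be a real function of a state and of $N$ observables, defined in every dimension. We say that $\cL$ is a {\sl stable bound} if $\det V_\cE\ge\cL_\rho(\bA)$ for every decomposition $\cE$ of every state $\rho$. We say that $\cL$ is {\sl extensive} if $\cL_{\rho^{\otimes m}}(\bA^{(m)})=m^N\cL_\rho(\bA)$ for all $m$.
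\end{definition}

\section{The matrices $M^p$ and the associated convex set}\label{sec:M}

\begin{definition}
Extend $h_p$ by setting $h_p(x,y):=0$ if $xy=0$. Define
$$
\kappa_p(x,y):=\frac{x+y}2-h_p(x,y),\qquad M^p_\rho:=[\kappa_p]_\rho ,
$$
$$
\cK_\rho:=\{V\text{ real symmetric}:\ V\ge M^p_\rho\ \text{ for all }p\in[0,1]\}.
$$
\end{definition}

Since $\kappa_p(x,x)=0$, only the entries $(A_k)_{ij}$ with $\lambda_i\ne\lambda_j$ matter. So $M^p_\rho$ depends only on $\rho$ and on the tangent vectors $i[\rho,A_k]$. In particular it does not change when constants are added to the $A_k$.

\begin{proposition}\label{prop:M}
\begin{itemize}
\item[$(i)$] The map $p\mapsto M^p_\rho$ is continuous and concave, and $M^q_\rho=\overline{M^p_\rho}$.
\item[$(ii)$] One has $f_p\in\mathcal F_{op}$, and $\re M^p_\rho=J^{f_p}_\rho$ for $0<p<1$. If $\rho$ is faithful, this also holds for $p=0,1$. Moreover $M^{1/2}_\rho=J_\rho$.
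\item[$(iii)$] $0\le M^p_\rho+(p-q)i\Omega_\rho\le2J_\rho$.
\item[$(iv)$] For the observables $A_k\otimes I+I\otimes B_k$ one has $M^p_{\rho\otimes\sigma}=M^p_\rho(\bA)+M^p_\sigma(\mathbf B)$. In particular $\cK_{\rho^{\otimes m}}=m\cK_\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ For fixed $x,y$ the function $p\mapsto\kappa_p(x,y)$ is continuous and concave, and $\kappa_q(x,y)=\kappa_p(y,x)$.

$(ii)$ The function $f_p$ is the harmonic mean of $px+q$ and $qx+p$, so it is operator monotone. It is symmetric and normalized, and $f_p(0)=2pq$. For $0<p<1$ and $x+y>0$, the identity $(px+qy)(qx+py)-xy=pq(x-y)^2$ gives
\begin{equation}\label{eq:split}
\kappa_p(x,y)=(p-q)\frac{x-y}2+\frac{pq(x-y)^2}{px+qy}.
\end{equation}
Thus $\frac12(\kappa_p+\kappa_q)=pq(x-y)^2/m_{f_p}(x,y)$, which is the function in \eqref{eq:J}. For $x,y>0$ the computation is also valid at $p=0,1$. Finally, $M^{1/2}_\rho$ is real and $f_{1/2}=f_{SLD}$.

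$(iii)$ One has $[(x-y)/2]_\rho=-i\Omega_\rho$. The last term of \eqref{eq:split} equals $(x-y)^2/(x/q+y/p)$, so it lies between $0$ and $(x-y)^2/(x+y)=2\kappa_{1/2}(x,y)$. The cases $p=0,1$ follow by continuity.

$(iv)$ Use a product eigenbasis. The matrices $A_k\otimes I$ and $I\otimes B_l$ can both be nonzero only at diagonal positions, where $\kappa_p$ vanishes. So there are no cross terms. The other two terms are $M^p_\rho(\bA)$ and $M^p_\sigma(\mathbf B)$, because $\kappa_p$ is homogeneous of degree one and states have unit trace.
\end{proof}

We need a second description of $\cK_\rho$. For a tuple $\bX=(X_1,\dots,X_N)$ of self-adjoint matrices define the Hermitian matrix
\begin{align}
\Gamma(\bX)_{kl}&:=\re\langle A_k\sr-\sr X_k,\,A_l\sr-\sr X_l\rangle+i\im\Tr(\rho X_kX_l)\label{eq:G1}\\
&\phantom{:}=\re\langle A_k\sr,A_l\sr\rangle-\langle A_k\sr,\sr X_l\rangle-\langle\sr X_k,A_l\sr\rangle+\Tr(\rho X_kX_l).\label{eq:G2}
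\end{align}
The two expressions agree because the middle terms of \eqref{eq:G2} are real.

\begin{lemma}\label{lem:square}
Let $v\in\mathbb C^N$ and $p\in[0,1]$. The quantity
$$
\Phi_{p,v}(\bX):=q\,v^\dagger\Gamma(\bX)v+p\,\bar v^\dagger\Gamma(\bX)\bar v
$$
depends on $\bX$ only through $Y=\sum_kv_kX_k$, by formula \eqref{eq:Phi} below. The minimum of that expression over all complex matrices $Y$ is $v^\dagger M^p_\rho v$. If $v$ is real and $p=1/2$, it is attained at a self-adjoint $Y$.
\end{lemma}

\begin{proof}
Let $Z=\sum_kv_kA_k$. By \eqref{eq:G2},
$$
v^\dagger\Gamma(\bX)v=\sum_{i,j}\Bigl(\frac{\lambda_i+\lambda_j}2|Z_{ij}|^2-2\sqrt{\lambda_i\lambda_j}\re(\overline{Z_{ij}}Y_{ij})+\lambda_j|Y_{ij}|^2\Bigr).
$$
Passing to $\bar v$ replaces $Z,Y$ by their adjoints. This only changes the last coefficient $\lambda_j$ into $\lambda_i$. Hence
\begin{equation}\label{eq:Phi}
\Phi_{p,v}=\sum_{i,j}\Bigl(\frac{\lambda_i+\lambda_j}2|Z_{ij}|^2-2\sqrt{\lambda_i\lambda_j}\re(\overline{Z_{ij}}Y_{ij})+(p\lambda_i+q\lambda_j)|Y_{ij}|^2\Bigr).
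\end{equation}
Each term has minimum $\kappa_p(\lambda_i,\lambda_j)|Z_{ij}|^2$. It is attained at $Y_{ij}=\sqrt{\lambda_i\lambda_j}\,Z_{ij}/(p\lambda_i+q\lambda_j)$ if $\lambda_i\lambda_j>0$, and at $Y_{ij}=0$ otherwise. The last assertion follows from this formula.
\end{proof}

\begin{proposition}\label{prop:dual}
A real symmetric matrix $V$ belongs to $\cK_\rho$ if and only if $V\ge\Gamma(\bX)$ for some $\bX$.
\end{proposition}

\begin{proof}
Since $V$ is real, $v^\dagger Vv=\bar v^\dagger V\bar v$. So $V\ge\Gamma(\bX)$ implies $v^\dagger Vv\ge\Phi_{p,v}(\bX)\ge v^\dagger M^p_\rho v$ for all $p,v$.

Conversely, let $\mathcal S$ be the set of Hermitian matrices that dominate some $\Gamma(\bX)$. It is convex, since $v^\dagger\Gamma(\bX)v$ is convex in $\bX$. It is also closed. Indeed, $\Gamma(\bX)$ is a continuous function of the matrices $\sr X_k$, which range over a finite-dimensional real vector space, and they stay bounded when $\Tr\Gamma(\bX)=\sum_k\|A_k\sr-\sr X_k\|^2$ does.

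Suppose that $V\in\cK_\rho\setminus\mathcal S$. By separation there is a Hermitian $G$ such that
\begin{equation}\label{eq:sep}
\Tr(GV)<\inf_{\bX}\Tr(G\,\Gamma(\bX)),
\end{equation}
and $G\ge0$ because $\mathcal S$ is invariant under the addition of positive matrices. As $\Tr\Gamma(\bX)\ge0$, we may add a small multiple of $I$ to $G$ and assume $G>0$.

Let $R=(\re G)^{1/2}$. Then $R^{-1}GR^{-1}=I+iK>0$, with $K$ real and antisymmetric. This matrix has an orthonormal eigenbasis made of conjugate pairs $u,\bar u$, with eigenvalues $2q,2p$ for some $p\in(0,1)$ depending on the pair, and of real vectors $u$ with eigenvalue $1$. Put $v=\sqrt2Ru$ for each pair. Put $v=Ru$ and $p=1/2$ for each real vector. We get
$$
G=\sum_\alpha\bigl(q_\alpha v_\alpha v_\alpha^\dagger+p_\alpha\bar v_\alpha\bar v_\alpha^\dagger\bigr),\qquad
\Tr(G\,\Gamma(\bX))=\sum_\alpha\Phi_{p_\alpha,v_\alpha}(\bX).
$$
The real $v_\alpha$, together with the real and imaginary parts of the other $v_\alpha$, form a basis of $\mathbb R^N$. Hence the matrices $Y_\alpha=\sum_k(v_\alpha)_kX_k$ can be prescribed independently, subject only to $Y_\alpha$ being self-adjoint when $v_\alpha$ is real. By Lemma \ref{lem:square},
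$$
\inf_{\bX}\Tr(G\,\Gamma(\bX))=\sum_\alpha v_\alpha^\dagger M^{p_\alpha}_\rho v_\alpha\le\sum_\alpha v_\alpha^\dagger Vv_\alpha=\Tr(GV),
$$
which contradicts \eqref{eq:sep}.
\end{proof}

\section{The main result}\label{sec:main}

Set $Q_\rho=Q_\rho(\bA):=\inf\{\det V:V\in\cK_\rho\}$. The set $\cK_\rho$ is closed and contains the large multiples of $I$. Its elements satisfy $V\ge J_\rho\ge0$.

\begin{proposition}\label{prop:zero}
The infimum is attained. Moreover, $Q_\rho>0$ if and only if $i[\rho,A_1],\dots,i[\rho,A_N]$ are linearly independent.
\end{proposition}

\begin{proof}
If they are independent, then $J_\rho>0$. So $Q_\rho\ge\det J_\rho>0$, and the minimum exists because the sets $\{V\ge J_\rho:\det V\le c\}$ are compact. Otherwise $\sum_kv_kA_k$ commutes with $\rho$ for some real unit vector $v$. Then $M^p_\rho v=0$ for all $p$, and the singular matrix $c(I-vv^\dagger)$ lies in $\cK_\rho$ for large $c$.
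\end{proof}

\begin{proposition}\label{prop:lower}
For every decomposition $\cE$ of $\rho$ one has $V_\cE\in\cK_\rho$.
\end{proposition}

\begin{proof}
Since $\sum_aw_a\sigma_a=\rho$, we can write $w_a\sigma_a=\sr P_a\sr$ with $P_a\ge0$ and $\sum_aP_a=I$. Put
$$
x_{ak}:=\Tr(\sigma_aA_k),\qquad X_k:=\sum_ax_{ak}P_a,\qquad S_{kl}:=\sum_aw_ax_{ak}x_{al}.
$$
Then $\langle A_k\sr,\sr X_l\rangle=S_{kl}$ and $(V_\cE)_{kl}=\re\langle A_k\sr,A_l\sr\rangle-S_{kl}$. By \eqref{eq:G2}, the matrix $V_\cE-\Gamma(\bX)$ has entries $S_{kl}-\Tr(\rho X_kX_l)$. For $v\in\mathbb C^N$ let $z_a=\sum_kv_kx_{ak}$ and $Y=\sum_az_aP_a$. Then
\begin{align*}
v^\dagger(V_\cE-\Gamma(\bX))v&=\Tr\Bigl(\rho\Bigl(\sum_a|z_a|^2P_a-Y^\dagger Y\Bigr)\Bigr)\\
&=\sum_a\Tr\bigl(\rho\,(z_aI-Y)^\dagger P_a(z_aI-Y)\bigr)\ge0 .
\end{align*}
Proposition \ref{prop:dual} gives the conclusion.
\end{proof}

\begin{theorem}\label{thm:main}
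For every decomposition $\cE$ of $\rho$ and every $f\in\mathcal F_{op}$,
$$
\det V_\rho\ \ge\ \det V_\cE\ \ge\ Q_\rho\ \ge\ \max\{\det J^f_\rho,\ \det\Omega_\rho\}.
$$
The three bounds $Q_\rho$, $\det J^f_\rho$ and $\det\Omega_\rho$ are stable and extensive.
\end{theorem}

\begin{proof}
The first two inequalities follow from \eqref{eq:conc} and Proposition \ref{prop:lower}. Let $V\in\cK_\rho$. Then $V\ge J_\rho\ge J^f_\rho\ge0$ by \eqref{eq:JJ}. Proposition \ref{prop:M}$(iii)$ with $p=0,1$ gives $V\ge\pm i\Omega_\rho$. Hence $i\Omega_\rho=V^{1/2}CV^{1/2}$ for a contraction $C$, and $|\det\Omega_\rho|\le\det V$. This proves the last inequality, and stability follows. The set $\cK_\rho$ is multiplied by $m$ on $m$ copies, by Proposition \ref{prop:M}$(iv)$, and the same proof applies to $J^f_\rho$ and $\Omega_\rho$. This gives extensivity.
\end{proof}

For two observables the minimization can be carried out. We use the following case of Sion's minimax theorem \cite{Sion}. If $\mathcal C$ is a convex subset of a finite-dimensional space, and a continuous function on $\mathcal C\times[0,1]$ is convex in the first variable and concave in the second, then $\inf_{\mathcal C}$ and $\sup_{[0,1]}$ can be exchanged.

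\begin{theorem}\label{thm:two}
If $N=2$, then
\begin{align}
\min_{V\in\cK_\rho}\Tr V&=\max_{0\le p\le1}\bigl(\Tr M^p_\rho+2|\im(M^p_\rho)_{12}|\bigr),\label{eq:trace}\\
\sqrt{Q_\rho}&=\max_{0\le p\le1}\Bigl(\sqrt{\det\re M^p_\rho}+|\im(M^p_\rho)_{12}|\Bigr).\label{eq:two}
\end{align}
For a faithful state, \eqref{eq:two} is formula \eqref{eq:new}.
\end{theorem}

\begin{proof}
Write $\omega_p=\im(M^p_\rho)_{12}$. Exchanging $p$ and $q$ preserves $\re M^p_\rho$ and reverses the sign of $\omega_p$. So the absolute values may be omitted in both maxima.

Let $v=(1,-i)^T$. Then $v^\dagger Hv=\Tr H+2\im H_{12}$ for Hermitian $H$, which gives ``$\ge$'' in \eqref{eq:trace}. For any $\bX$, the real matrix $V=\re\Gamma(\bX)+|\im\Gamma(\bX)_{12}|\,I$ dominates $\Gamma(\bX)$. Hence $V\in\cK_\rho$, and $\Tr V=\max_p\Phi_{p,v}(\bX)$. By the minimax theorem and Lemma \ref{lem:square},
$$
\min_{V\in\cK_\rho}\Tr V\le\inf_{\bX}\max_p\Phi_{p,v}(\bX)=\max_p\inf_{\bX}\Phi_{p,v}(\bX)=\max_pv^\dagger M^p_\rho v .
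$$
This proves \eqref{eq:trace}.

Let $G>0$ be real with $\det G=1$. Replacing $\bA$ by $G^{1/2}\bA$ transforms $M^p_\rho$ and $\cK_\rho$ by congruence with $G^{1/2}$, and leaves $\omega_p$ unchanged. So \eqref{eq:trace} yields
$$
\min_{V\in\cK_\rho}\Tr(GV)=\max_p\psi(G,p),\qquad\psi(G,p):=\Tr(G\re M^p_\rho)+2\omega_p .
$$
For real $V\ge0$ one has $\inf_{\det G=1}\Tr(GV)=2\sqrt{\det V}$. Therefore $2\sqrt{Q_\rho}=\inf_{\det G=1}\max_p\psi(G,p)$. Since $\re M^p_\rho\ge0$, the infimum does not change if $G$ ranges over the convex set $\{G>0:\det G\ge1\}$. The function $\psi$ is affine in $G$. On this set it is concave in $p$, by Proposition \ref{prop:M}$(i)$, because
$$
\psi(G,p)=\Tr(\widehat GM^p_\rho),\qquad\widehat G:=G+\begin{pmatrix}0&i\\-i&0\end{pmatrix}\ge0 .
$$
A second use of the minimax theorem gives \eqref{eq:two}. The last assertion follows from Proposition \ref{prop:M}$(ii)$ and the fact that $[(x+y)/2]_\rho$ is real.
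\end{proof}

For general $N$, each value of $p$ and each average over $p$ gives a bound in closed form.

\begin{corollary}\label{cor:explicit}
Let $\mu$ be a probability measure on $[0,1]$. Write $\int M^p_\rho\,d\mu(p)=R+iS$ with $R,S$ real, and suppose that $R>0$. Then
$$
Q_\rho\ge\det R\cdot\det\bigl(I+|R^{-1/2}SR^{-1/2}|\bigr).
$$
\end{corollary}

\begin{proof}
Let $V\in\cK_\rho$, $U=R^{-1/2}(V-R)R^{-1/2}$ and $S'=R^{-1/2}SR^{-1/2}$. Then $U\ge\pm iS'$, so $iS'=U^{1/2}CU^{1/2}$ for a contraction $C$. By Horn's inequality, the singular values of $S'$ are weakly log-majorized by the eigenvalues of $U$ (see \cite{Bha}). Since $\log(1+e^t)$ is increasing and convex, $\det(I+|S'|)\le\det(I+U)=\det V/\det R$.
\end{proof}

\begin{example}
Every operator mean is an average of the weighted harmonic means $h_p$ \cite{KA}. Apply this to $x^\beta y^{1-\beta}$, $0<\beta<1$, with $N=2$ and $\rho$ faithful. Then $R=J^f_\rho$, where $f$ is the Wigner--Yanase--Dyson function of parameter $\beta$. If $R>0$, the bound of \cite{Kos,YFK} gains an additional term:
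$$
\sqrt{\det V_\cE}\ \ge\ \frac{\beta(1-\beta)}2\Area^f_\rho(i[\rho,A],i[\rho,B])+\bigl|\im\Tr(\rho^\beta A\rho^{1-\beta}B)\bigr| .
$$
\end{example}

\section{Optimality of the bound}\label{sec:opt}

We now prove a converse to Proposition \ref{prop:lower}. A rectangular matrix $W$ with $WW^\dagger=\rho$ represents a purification of $\rho$. We first build a family of purifications adapted to a given $V\in\cK_\rho$. We use the Darboux theorem in the following form: a closed smooth $2$-form of constant rank has constant coefficients in suitable local coordinates around any point (see \cite[Section 5.1]{AM}).

\begin{lemma}\label{lem:family}
Suppose that $\Tr(\rho A_k)=0$ for all $k$, and let $V\in\cK_\rho$. There is a smooth family of rectangular matrices $W(\theta)$, with $\theta$ in a ball around $0\in\mathbb R^N$, such that the matrices $D_k(\theta):=A_kW(\theta)-i\partial_kW(\theta)$ satisfy
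\begin{itemize}
\item[$(i)$] $W(\theta)W(\theta)^\dagger=\rho$ for all $\theta$;
\item[$(ii)$] $\langle W(\theta),D_k(\theta)\rangle=0$ for all $\theta$ and $k$;
\item[$(iii)$] $\re\langle D_k(0),D_l(0)\rangle=V_{kl}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:dual}, $V\ge\Gamma:=\Gamma(\bX)$ for some $\bX$. Let $\xi_k=\Tr(\rho X_k)$. By \eqref{eq:G1}, replacing $X_k$ with $X_k-\xi_kI$ lowers $\Gamma$ by the positive matrix $(\xi_k\xi_l)$. So we may assume $\Tr(\rho X_k)=0$.

Since $V$ is real, $V-\overline\Gamma\ge0$. Choose row vectors $e,\eta_1,\dots,\eta_N\in\mathbb C^{N+1}$ such that $\|e\|=1$, $\eta_k\perp e$ and $\langle\eta_k,\eta_l\rangle=(V-\overline\Gamma)_{kl}$. Put
$$
W_0:=\sr\otimes e,\qquad T_k:=\sr X_k\otimes e+\sr\otimes\eta_k .
$$
Then $T_k=W_0H_k$, where $H_k=X_k\otimes I+I\otimes(e^\dagger\eta_k+\eta_k^\dagger e)$ is self-adjoint. Moreover $\langle W_0,T_k\rangle=0$, and
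\begin{align}
\im\langle T_k,T_l\rangle&=-\im\Gamma_{kl}+\im\Gamma_{kl}=0,\label{eq:iso}\\
\re\langle A_kW_0-T_k,A_lW_0-T_l\rangle&=\re\Gamma_{kl}+\re(V-\overline\Gamma)_{kl}=V_{kl}.\label{eq:val}
\end{align}

The orbit $\mathcal O=\{W_0U:U\text{ unitary}\}$ is a compact submanifold of the space of $n\times n(N+1)$ matrices. All its points satisfy $WW^\dagger=\rho$, and the vectors $-iT_k$ are tangent to it at $W_0$. Let $\omega$ be the restriction to $\mathcal O$ of the constant $2$-form $\im\langle\cdot,\cdot\rangle$. It is closed. It is invariant under the transitive action of the unitary group, so it has constant rank.

Take coordinates centred at $W_0$ in which $\omega$ has constant coefficients. Let $\theta\mapsto W(\theta)\in\mathcal O$ be the map that is linear in these coordinates and has $\partial_kW(0)=-iT_k$. The pull-back of $\omega$ has constant coefficients, and they vanish by \eqref{eq:iso}. Thus $\im\langle\partial_kW,\partial_lW\rangle=0$ on a ball around $0$.

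The functions $b_k=\langle W,i\partial_kW\rangle$ are real, because $\|W\|=1$. They satisfy
$$
\partial_kb_l-\partial_lb_k=-2\im\langle\partial_kW,\partial_lW\rangle=0 .
$$
Hence $b_k=\partial_k\chi$ for a smooth real function $\chi$ with $\chi(0)=0$. Replace $W$ by $e^{i\chi}W$. Then $\langle W,i\partial_kW\rangle$ vanishes identically. The values $W(0)$ and $\partial_kW(0)$ do not change, since $b_k(0)=\langle W_0,T_k\rangle=0$. Now $(i)$ holds by construction, $(ii)$ follows from $\langle W,A_kW\rangle=\Tr(\rho A_k)=0$, and $(iii)$ is \eqref{eq:val}.
\end{proof}

The decomposition will be a Fourier transform of this family. It can be viewed as a measurement of the purifying system with $N$ pointers, in the spirit of Arthurs and Kelly \cite{AK}.

\begin{theorem}\label{thm:roof}
For a real symmetric matrix $V$ the following are equivalent.
\begin{itemize}
\item[$(i)$] $V\ge M^p_\rho$ for all $p\in[0,1]$.
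\item[$(ii)$] There is a constant $C=C(\rho,\bA,V)$ such that, for every $m\ge1$, the state $\rho^{\otimes m}$ has a decomposition $\cE$ into pure states with $V_\cE\le mV+C\sqrt m\,I$.
\item[$(iii)$] For every $\varepsilon>0$ there are $m\ge1$ and a decomposition $\cE$ of $\rho^{\otimes m}$ with $V_\cE\le m(V+\varepsilon I)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly $(ii)$ implies $(iii)$. Propositions \ref{prop:lower} and \ref{prop:M}$(iv)$ give $V_\cE\ge mM^p_\rho$, so $(iii)$ implies $(i)$.

Assume $(i)$. We may subtract the means from the $A_k$ and take $W(\theta)$ as in Lemma \ref{lem:family}. Fix a smooth, real, even function $\varphi$, compactly supported in the ball, with $\int\varphi^2=1$. For $0<\delta\le1$ put $\varphi_\delta(\theta)=\delta^{-N/2}\varphi(\theta/\delta)$ and
$$
\Psi(\theta):=\varphi_\delta(\theta)W(\theta)^{\otimes m},\qquad
F(y):=(2\pi)^{-N/2}\int e^{i\theta\cdot y}\Psi(\theta)\,d\theta,\qquad y\in\mathbb R^N .
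$$
Write $F(y)F(y)^\dagger=w(y)\sigma_y$, where $w(y)=\|F(y)\|^2$ and $\sigma_y$ is a state. Plancherel's theorem, applied to the entries, gives
$$
\int w(y)\sigma_y\,dy=\int\Psi(\theta)\Psi(\theta)^\dagger\,d\theta=\rho^{\otimes m}.
$$
A covariance matrix is dominated by the matrix of second moments about any point. Hence $\int w(y)V_{\sigma_y}\,dy\le\Sigma$, where
$$
\Sigma_{kl}:=\re\int\bigl\langle(A^{(m)}_k-y_k)F(y),\,(A^{(m)}_l-y_l)F(y)\bigr\rangle\,dy .
$$
The function $(A^{(m)}_k-y_k)F(y)$ is the Fourier transform of
$$
(A^{(m)}_k-i\partial_k)\Psi=-i(\partial_k\varphi_\delta)W^{\otimes m}+\varphi_\delta\sum_{r=1}^mW^{\otimes(r-1)}\otimes D_k\otimes W^{\otimes(m-r)} .
$$
In the scalar product of two such expressions all cross terms vanish, by Lemma \ref{lem:family}$(ii)$. Using Plancherel's theorem again, we obtain
\begin{align*}
\Sigma_{kl}&=\int\partial_k\varphi_\delta\,\partial_l\varphi_\delta\,d\theta+m\int\varphi_\delta(\theta)^2\re\langle D_k(\theta),D_l(\theta)\rangle\,d\theta\\
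&=O(\delta^{-2})+m\bigl(V_{kl}+O(\delta^2)\bigr),
\end{align*}
with constants independent of $m$ and $\delta$. Here we used Lemma \ref{lem:family}$(iii)$ and Taylor's formula, whose linear term integrates to zero because $\varphi$ is even. The choice $\delta=m^{-1/4}$ gives $\Sigma\le mV+C\sqrt m\,I$.

It remains to make the decomposition finite. The pairs $(\sigma,V_\sigma)$, with $\sigma$ a state of $m$ copies, form a compact subset of a finite-dimensional space. So the barycentre $\int w(y)(\sigma_y,V_{\sigma_y})\,dy$ is a finite convex combination of such pairs. Splitting each component into pure states can only lower the average covariance, by \eqref{eq:conc}.
\end{proof}

\begin{theorem}\label{thm:opt}
Let $Q_{\rho,m}$ be the infimum of $\det V_\cE$ over the decompositions of $\rho^{\otimes m}$. There is a constant $C'=C'(\rho,\bA)$ such that
\begin{equation}\label{eq:rate}
Q_\rho\ \le\ m^{-N}Q_{\rho,m}\ \le\ Q_\rho+\frac{C'}{\sqrt m}\qquad\text{for all }m\ge1 .
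\end{equation}
Every stable and extensive bound $\cL$ satisfies $\cL_\rho(\bA)\le Q_\rho(\bA)$ for all $\rho$ and $\bA$.
\end{theorem}

\begin{proof}
The first inequality is contained in Theorem \ref{thm:main}. For the second, apply Theorem \ref{thm:roof} to a matrix $V\in\cK_\rho$ with $\det V=Q_\rho$. If $\cL$ is stable and extensive, then
$$
\cL_\rho(\bA)=m^{-N}\cL_{\rho^{\otimes m}}(\bA^{(m)})\le m^{-N}Q_{\rho,m},
$$
and we let $m\to\infty$.
\end{proof}

\section{Relation with the earlier uncertainty principles}\label{sec:comp}

We first determine when the best bound of \cite{GII,And,GII2} is already optimal.

\begin{proposition}
Suppose that $\det J_\rho>0$. Then $Q_\rho=\det J_\rho$ if and only if
\begin{equation}\label{eq:cond}
\sum_{i,j:\ \lambda_i\lambda_j>0}\frac{\lambda_i\lambda_j(\lambda_i-\lambda_j)}{(\lambda_i+\lambda_j)^2}\,\overline{(A_k)_{ij}}(A_l)_{ij}=0\qquad\text{for all }k,l .
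\end{equation}
\end{proposition}

\begin{proof}
The minimum defining $Q_\rho$ is attained at some $V\ge J_\rho>0$. So equality holds if and only if $J_\rho=M^{1/2}_\rho$ belongs to $\cK_\rho$. This means that every concave function $p\mapsto v^\dagger M^p_\rho v$ is maximal at $p=1/2$, that is, the derivative of $M^p_\rho$ vanishes there. The entries of that derivative are four times the sums in \eqref{eq:cond}.
\end{proof}

If $N\ge2$ and $\rho$ has two different positive eigenvalues, then \eqref{eq:cond} is a nontrivial polynomial condition on $\bA$. Indeed, it fails when $A_1,A_2$ are the two off-diagonal Pauli matrices on the corresponding eigenvectors. So the improvement is strict for almost every $\bA$ with $\det J_\rho>0$. Next we measure its size.

\begin{proposition}
Let $N=2$, $a=\sqrt{\det J_\rho}$ and $s=\frac12|\Tr(\rho[A,B])|$. Then
$$
\max\{a,s\}\le\sqrt{Q_\rho}\le2a+s .
$$
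Over all dimensions and all data with $a>0$, the supremum of $Q_\rho/\max\{a^2,s^2\}$ is $9$. If $A$ and $B$ are required to commute, it is $4$.
\end{proposition}

\begin{proof}
The lower bound is in Theorem \ref{thm:main}. If $a=0$, then $Q_\rho=0$ by Proposition \ref{prop:zero}. If $a>0$, the positive matrix $(s/a)J_\rho$ has determinant $s^2$, so it dominates $\pm i\Omega_\rho$. By Proposition \ref{prop:M}$(iii)$, $(2+s/a)J_\rho\in\cK_\rho$. This gives the upper bound, and shows that the two suprema are at most $9$ and $4$.

Now let $n\ge3$, $0<r<1$ and $0<c\le1$. With the matrix units $E_{ij}$, put
$$
\lambda_i=\frac{(1-r)r^{i-1}}{1-r^n},\qquad A+iB=Z:=\sum_{j<n}E_{j,j+1}+cE_{n1}.
$$
Since $Z_{ij}Z_{ji}=0$ for all $i,j$, we have $\langle Z^\dagger,\kappa_p(L_\rho,R_\rho)(Z)\rangle=0$. This says that $\re M^p_\rho$ is a multiple of $I$. Set $g(p)=\frac12\sum_{i,j}\kappa_p(\lambda_i,\lambda_j)|Z_{ij}|^2$. By \eqref{eq:two},
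$$
\sqrt{Q_\rho}=\max_pg(p),\qquad a=g(1/2),\qquad s=\frac14\Bigl|\sum_{i,j}(\lambda_i-\lambda_j)|Z_{ij}|^2\Bigr| .
$$
For fixed $p\in(0,1)$ and $n\to\infty$, $g(p)$ tends to $\frac12\kappa_p(1,r)+\frac14c^2(1-r)$. Also $\kappa_p(1,r)\to(1-r)/2$ as $p\to1$. Hence, as $n\to\infty$,
$$
\frac{4a}{1-r}\to c^2+\frac{1-r}{1+r},\qquad\frac{4s}{1-r}\to1-c^2,\qquad\liminf\frac{4\sqrt{Q_\rho}}{1-r}\ge1+c^2 .
$$
Let $r\to1$. The choice $c^2=1/2$ gives the value $9$. The choice $c=1$ gives the value $4$; in this case $Z$ is unitary, so $[A,B]=0$.
\end{proof}

\begin{example}
For three observables the gain is unbounded. Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices and $0<t<1$. Take
$$
\rho=\tfrac12(I+t\tau_3)\otimes E_{11},\qquad\bA=(\tau_1\otimes I,\ \tau_2\otimes I,\ I\otimes\tau_1).
$$
Then $\det\Omega_\rho=0$ and $\det J_\rho=t^4$. The matrix $M^p_\rho$ is the direct sum of a $2\times2$ block and of the number $1$. Corollary \ref{cor:explicit}, with $\mu$ concentrated at $p\in(0,1)$, gives $Q_\rho\ge|\im(M^p_\rho)_{12}|^2$. Letting $p\to1$ we find $Q_\rho\ge t^2$.
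\end{example}

\begin{remark}\label{rem:unstable}
The refinements quoted in the Introduction do not conflict with Theorem \ref{thm:opt}, because they are not stable. The remainder in \cite{LA} can be positive when $\rho$ and all the $A_k$ are diagonal, although some decomposition then has $V_\cE=0$. For $N=1$, a coefficient larger than one in front of $J_\rho$, as in \cite{Kim}, is incompatible with stability by Yu's theorem. The bounds of \cite{Hay,KMOLC}, and hence their strengthenings, are positive for $\rho=I/2$ and $\bA=(\tau_1,\tau_2)$, while the eigenvectors of $\tau_1$ give a decomposition with $\det V_\cE=0$.
\end{remark}

\section{Finitely many copies}\label{sec:finite}

For $N=1$, Yu's theorem says that $m^{-1}Q_{\rho,m}=Q_\rho$ already for $m=1$. One may hope that the same is true for several observables, so that $Q_\rho$ would be the largest of all stable bounds. This is false, and the rate in \eqref{eq:rate} is exact in general.

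\begin{theorem}
For every $N\ge2$ there exist $\rho$, $\bA$ and $c>0$ such that $Q_{\rho,1}\ge2Q_\rho>0$ and
$$
m^{-N}Q_{\rho,m}\ge Q_\rho+\frac c{\sqrt m}\qquad\text{for all large }m .
$$
\end{theorem}

\begin{proof}
We start with the state $I/2$ and the observables $\tau_1/2,\tau_2/2$. Let $\pi=(I/2)^{\otimes m}$ and $S_k=(\tau_k/2)^{(m)}$. Let $\Lambda\ge0$ be the total spin, defined by $\Lambda(\Lambda+I)=S_1^2+S_2^2+S_3^2$. It commutes with each $S_k$, and $|S_k|\le\Lambda$. Put $T=S_3(\Lambda+I)^{-1}$. By the spin commutation relations, $T$, $[S_1,T]$ and $[S_2,T]$ are contractions.

Let $\sigma$ be any state of $m$ qubits. Put $U_k=S_k-\Tr(\sigma S_k)I$ and $d=\Var_\sigma(S_1)+\Var_\sigma(S_2)$. Then
$$
iS_3T=[U_1,U_2]T=U_1TU_2-U_2TU_1+U_1[S_2,T]-U_2[S_1,T].
$$
The Cauchy--Schwarz inequality gives $\Tr(\sigma S_3T)\le d+\sqrt{2d}\le2d+\frac12$. We average over a decomposition $\cE'$ of $\pi$ and use rotation invariance:
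$$
2\Tr V_{\cE'}+\tfrac12\ \ge\ \Tr\bigl(\pi S_3^2(\Lambda+I)^{-1}\bigr)=\tfrac13\Tr(\pi\Lambda)\ \ge\ \tfrac13\Tr(\pi|S_3|).
$$
Since $\Tr(\pi S_3^2)=m/4$ and $\Tr(\pi S_3^4)\le3m^2/16$, H\"older's inequality gives $\Tr(\pi|S_3|)\ge\sqrt{m/12}$. Therefore
\begin{equation}\label{eq:spin}
\Tr V_{\cE'}\ge\frac{\sqrt m}{12\sqrt3}-\frac14 .
\end{equation}
For $m=1$ one also has $\Tr V_{\cE'}\ge1/4$, because Bloch vectors have length at most one.

Now add $N$ qubits in the pure state $E_{11}$, so that $\rho=(I/2)\otimes E_{11}^{\otimes N}$. Let $A_k$ be $\tau_1/2$ acting on the $k$-th added qubit, plus, for $k=1,2$, the matrix $\tau_k/2$ acting on the first factor. By Proposition \ref{prop:M}$(iv)$, $M^p_\rho=I/4$ for all $p$. Thus $Q_\rho=4^{-N}$. Every decomposition $\cE$ of $\rho^{\otimes m}$ is the tensor product of a decomposition $\cE'$ of $\pi$ with the fixed pure state. Hence $V_\cE=\frac m4I+(V_{\cE'}\oplus0)$, and
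$$
\det V_\cE\ge(m/4)^N+(m/4)^{N-1}\Tr V_{\cE'} .
$$
Both assertions follow from the estimates for $\Tr V_{\cE'}$.
\end{proof}

Consequently the order $\sqrt m$ in Theorem \ref{thm:roof} cannot be improved. Since $Q_{\rho,1}$ is itself a stable bound, extensivity cannot be omitted from Theorem \ref{thm:opt}. We do not obtain a formula for $Q_{\rho,1}$.

\section{Unbounded observables}\label{sec:inf}

Let $A_1,\dots,A_N$ now be self-adjoint operators on a separable Hilbert space. We consider states with finite second moments, meaning that each $A_k\sr$ is everywhere defined and Hilbert--Schmidt. We read $\Tr(\rho A_kA_l)$ as $\langle A_k\sr,A_l\sr\rangle$, and $A_k^{(m)}$ as the closure of the algebraic sum.

The entries $(A_k)_{ij}$ are defined when $\lambda_j>0$, and by Hermitian symmetry when $\lambda_i>0$. No other entries are needed. We have
\begin{equation}\label{eq:dom}
|\kappa_p(x,y)|\le\frac{x+y}2,\qquad\sum_{i,j}\frac{\lambda_i+\lambda_j}2|(A_k)_{ij}|^2=\|A_k\sr\|^2<\infty .
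\end{equation}
So the series for $M^p_\rho$ converges uniformly in $p$. We define $J^f_\rho$ by the last expression in \eqref{eq:J}, and $\cK_\rho$, $Q_\rho$ as before.

\begin{theorem}
In this setting Theorem \ref{thm:main}, formulas \eqref{eq:trace} and \eqref{eq:two}, and the equivalence of $(i)$ and $(iii)$ in Theorem \ref{thm:roof} remain true. Moreover $Q_\rho$ is the largest stable and extensive bound.
\end{theorem}

\begin{proof}
Proposition \ref{prop:M} holds with the same proof, by \eqref{eq:dom}. In a decomposition we still have $w_a\sigma_a=\sr P_a\sr$ with $P_a\ge0$ and $\sum_aP_a=I$. So the $\sigma_a$ have finite second moments, and the operators $X_k$ in the proof of Proposition \ref{prop:lower} are bounded. That proof gives $V_\cE\ge\Gamma(\bX)$. Formula \eqref{eq:Phi}, estimated term by term, then gives $V_\cE\in\cK_\rho$. Theorem \ref{thm:main} and the implication $(iii)\Rightarrow(i)$ follow as before.

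Fix $\varepsilon>0$. Let $P$ project onto finitely many eigenvectors of $\rho$ with positive eigenvalues. Write $\rho=t\rho'+(1-t)\rho''$, where $\rho',\rho''$ are states and $t\rho'=P\rho$; the second term is absent if $t=1$. By \eqref{eq:dom} and the homogeneity of $\kappa_p$, we can take $P$ so large that
\begin{equation}\label{eq:approx}
-\varepsilon I\le tM^p_{\rho'}-M^p_\rho\le\varepsilon I\quad\text{for all }p,\qquad(1-t)V_{\rho''}\le\varepsilon I .
\end{equation}
The self-adjoint operator $A_kP+(A_kP)^\dagger-PA_kP$ has finite rank and agrees with $A_k$ on the range of $P$. Substituting it for $A_k$ changes neither $M^p_{\rho'}$ nor the covariance of any state supported in the range of a tensor power of $P$. So the finite-dimensional results apply to $\rho'$.

Let $V\in\cK_\rho$. Then $(V+\varepsilon I)/t\in\cK_{\rho'}$. Expand $\rho^{\otimes m}$ as a mixture of products of the factors $\rho'$ and $\rho''$. In a product with $r\ge1$ factors $\rho'$, decompose these factors jointly by Theorem \ref{thm:roof} and leave the others unchanged. Covariances add on product states, and the mean value of $r$ is $mt$. The resulting decomposition satisfies
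$$
V_\cE\le m(V+\varepsilon I)+C\sqrt m\,I+m(1-t)V_{\rho''}\le m(V+3\varepsilon I)
$$
for large $m$. This proves $(i)\Rightarrow(iii)$. It follows that a stable and extensive bound is at most $\det(V+3\varepsilon I)$ for all $V\in\cK_\rho$ and $\varepsilon>0$, hence at most $Q_\rho$.

Finally, \eqref{eq:approx} gives $t\cK_{\rho'}+\varepsilon I\subset\cK_\rho$ and $\cK_\rho+\varepsilon I\subset t\cK_{\rho'}$. So \eqref{eq:trace} passes from $\rho'$ to $\rho$ as $\varepsilon\to0$. The deduction of \eqref{eq:two} from \eqref{eq:trace} involves only $2\times2$ matrices and is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Abraham and J. E. Marsden, {\it Foundations of Mechanics}, 2nd ed., Benjamin/Cummings, 1978.

\bibitem{And} A. Andai, Uncertainty principle with quantum Fisher information, {\it J. Math. Phys.} 49 (2008), 012106.

\bibitem{AK} E. Arthurs and J. L. Kelly, On the simultaneous measurement of a pair of conjugate observables, {\it Bell System Tech. J.} 44 (1965), 725--729.

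\bibitem{Bha} R. Bhatia, {\it Matrix Analysis}, Springer, 1997.

\bibitem{Block} {\it Block extensions of the quantum Fisher metric in multiparameter estimation}, preprint, arXiv:2612.19789.

\bibitem{GHP} P. Gibilisco, F. Hiai and D. Petz, Quantum covariance, quantum Fisher information, and the uncertainty relations, {\it IEEE Trans. Inform. Theory} 55 (2009), 439--443.

\bibitem{GII} P. Gibilisco, D. Imparato and T. Isola, Uncertainty principle and quantum Fisher information II, {\it J. Math. Phys.} 48 (2007); arXiv:math-ph/0701062.

\bibitem{GII2} P. Gibilisco, D. Imparato and T. Isola, A Robertson-type uncertainty principle and quantum Fisher information, {\it Linear Algebra Appl.} 428 (2008), 1706--1724.

\bibitem{Han} F. Hansen, Metric adjusted skew information, {\it Proc. Natl. Acad. Sci. USA} 105 (2008), 9909--9916.

\bibitem{Hay} M. Hayashi, {\it Quantum Information Theory: Mathematical Foundation}, 2nd ed., Springer, 2017, Chapter 7.

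\bibitem{Kim} G. Kimura, Hiai--Petz skew informations and sharp uncertainty relations for a single observable, arXiv:2609.13870.

\bibitem{KMOLC} G. Kimura, A. Mayumi, H. Ohno, J. Lee and D. Chru\'sci\'nski, Beyond Robertson--Schr\"odinger: a general uncertainty relation unveiling hidden noncommutative trade-offs, arXiv:2504.20404.

\bibitem{Kos} H. Kosaki, Matrix trace inequalities related to uncertainty principle, {\it Internat. J. Math.} 16 (2005), 629--645.

\bibitem{KA} F. Kubo and T. Ando, Means of positive linear operators, {\it Math. Ann.} 246 (1980), 205--224.

\bibitem{LA} A. Lovas and A. Andai, Refinement of Robertson-type uncertainty principles with geometric interpretation, arXiv:1311.5069.

\bibitem{LZ} S. Luo and Q. Zhang, On skew information, {\it IEEE Trans. Inform. Theory} 50 (2004), 1778--1782; correction, 51 (2005), 4432.

\bibitem{Petz} D. Petz, Monotone metrics on matrix spaces, {\it Linear Algebra Appl.} 244 (1996), 81--96.

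\bibitem{Rob} H. P. Robertson, An indeterminacy relation for several observables and its classical interpretation, {\it Phys. Rev.} 46 (1934), 794--801.

\bibitem{Sch} E. Schr\"odinger, Zum Heisenbergschen Unsch\"arfeprinzip, {\it Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl.} (1930), 296--303.

\bibitem{Sion} M. Sion, On general minimax theorems, {\it Pacific J. Math.} 8 (1958), 171--176.

\bibitem{JS} J. Suzuki, Bayesian Nagaoka--Hayashi bound for multiparameter quantum-state estimation problem, arXiv:2302.14223.

\bibitem{TS} T. Suzuki, Both sides of Hayashi's trace-norm uncertainty relation: two-fermion corrections and commutant duality, arXiv:2612.47214.

\bibitem{TF} G. T\'oth and F. Fr\"owis, Uncertainty relations with the variance and the quantum Fisher information based on convex decompositions of density matrices, {\it Phys. Rev. Research} 4 (2022), 013075.

\bibitem{TP} G. T\'oth and D. Petz, Extremal properties of the variance and the quantum Fisher information, {\it Phys. Rev. A} 87 (2013), 032324.

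\bibitem{Yam} K. Yamagata, Maximum logarithmic derivative bound on quantum state estimation as a dual of the Holevo bound, arXiv:2106.06294.

\bibitem{YT} K. Yamaguchi and H. Tajima, Quantifying symmetry breaking with metric adjusted quantum geometric tensors, arXiv:2609.11926.

\bibitem{YMK} H. Yamashita, A. Mayumi and G. Kimura, Optimal uncertainty relations for a single observable, arXiv:2605.26331.

\bibitem{YFK} K. Yanagi, S. Furuichi and K. Kuriyama, A generalized skew information and uncertainty relation, {\it IEEE Trans. Inform. Theory} 51 (2005), 4401--4404.

\bibitem{Yu} S. Yu, Quantum Fisher information as the convex roof of variance, arXiv:1302.5311.

\bibitem{ZS} J. Zhang and J. Suzuki, Bayesian logarithmic derivative type lower bounds for quantum estimation, arXiv:2405.10525.

\end{thebibliography}

\end{document}
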